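\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,tikz-cd,titlesec,hyperref}

\newcommand{\addperiod}[1]{#1.}
\titleformat{\section}[block]{\scshape\Large\filcenter}{\thesection.}{1em}{}
\titleformat{\subsection}[runin]{\normalfont\large\bfseries}{\thesubsection.}{1em}{\addperiod}
\numberwithin{equation}{section}
\setlist[enumerate]{font=\upshape,label=(\roman*)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{remark}
\newtheorem*{nota}{Notation}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
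\newcommand{\Rbar}{\overline{R}}
\newcommand{\Ainf}{\mathbf{A}_{\mathrm{inf}}}
\newcommand{\Acris}{\mathbf{A}_{\mathrm{cris}}}
\newcommand{\At}{\widetilde{\mathbf{A}}}
\newcommand{\BdR}{\mathbf{B}_{\mathrm{dR}}}
\newcommand{\OBcris}{\mathcal{O}\mathbf{B}_{\mathrm{cris}}}
\newcommand{\ODcris}{\mathcal{O}\mathbf{D}_{\mathrm{cris}}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Syn}{\mathrm{Syn}}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\FM}{\mathrm{FM}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\RG}{\mathrm{R}\Gamma_{\mathrm{cont}}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
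\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}

\title{\textsc{Syntomic complexes and Wach modules}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textsc{Abstract.}
Abhinandan proved that the Fontaine--Messing syntomic complex with coefficients computes the Galois cohomology of a twisted finite height crystalline representation, in a range of degrees and up to a bounded power of $p$.
We give a short proof of this theorem, with a smaller constant.
The Wach module defines a subcomplex of the Herr complex.
A computation modulo $p$ shows that this subcomplex has the right cohomology, and a computation modulo a power of $[\varepsilon]-1$ shows that it is isogenous to the syntomic complex.
We also recover the comparison with the Fontaine--Messing period map and the application to $p$-adic nearby cycles.

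\section{Introduction}

Fix a prime $p \geqslant 3$ and a perfect field $\kappa$ of characteristic $p$, and set $O_F := W(\kappa)$.
Fontaine and Messing \cite{FM87} introduced syntomic complexes in order to pass between crystalline and $p$-adic \'etale cohomology.
Their period map identifies these complexes with truncated $p$-adic nearby cycles.
For small twists this is due to Kato \cite{Kat87}, Kurihara \cite{Kur87} and Tsuji \cite{Tsu96,Tsu99}.
For arbitrary twists it holds up to a bounded power of $p$, by Colmez and Nizio{\l} \cite{CN17}.
Abhinandan \cite{Abh26} extended the theorem of Colmez and Nizio{\l}, and their method, to non-trivial coefficients.
The purpose of this article is to give a simpler proof of his theorem.

\subsection{Syntomic coefficients and Galois cohomology}

Let $R$ be the $p$-adic completion of an \'etale $O_F[X_1^{\pm1},\ldots,X_d^{\pm1}]$-algebra with geometrically integral special fibre.
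Let $S := R[\zeta_{p^m}]$ with $m \geqslant 1$, and write $G_R$ and $G_S$ for the fundamental groups of $R[1/p]$ and $S[1/p]$.
Let $T$ be a positive $\ZZ_p$-representation of $G_R$ of finite $q$-height $s$, with free Wach module $\mathbf{N}(T)$.
Let $M$ be a free $R$-lattice in $\ODcris(T[1/p])$ which agrees with $\mathbf{N}(T)$ up to $p^{\nu}$ after extension of scalars.
The precise conditions are in Assumption \ref{assum}.
They are contained in \cite[Assumption 5.1]{Abh26}, where $\nu$ is called $n(T,e)$.
Denote by $\Syn(S,M,r)$ the syntomic complex of $S$ with coefficients in $M$ (Definition \ref{defi:syn}).

\begin{thm}\label{thm:main}
Let $r \geqslant s+1$.
There is a morphism $\alpha_r : \Syn(S,M,r) \to \RG(G_S,T(r))$ in the derived category which induces $p^{4r+\nu}$-quasi-isomorphisms
\begin{align*}
\alpha_r &: \tau_{\leqslant r-s-1}\Syn(S,M,r) \longrightarrow \tau_{\leqslant r-s-1}\RG(G_S,T(r)),\\
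\alpha_{r,n} &: \tau_{\leqslant r-s-1}\Syn(S,M,r)_n \longrightarrow \tau_{\leqslant r-s-1}\RG(G_S,T/p^n(r)), \qquad n \geqslant 1.
\end{align*}
\end{thm}

This is \cite[Theorem 1.5]{Abh26}, where the exponent obtained is $14r+7s+2+2\nu$.
We compare $\alpha_r$ with the Fontaine--Messing period map $\alpha^{\FM}_r$ and descend to $R$, which gives the counterparts of \cite[Theorem 1.10 and Corollary 1.6]{Abh26}.

\begin{thm}[Theorem \ref{thm:fm}, Corollary \ref{cor:R}]\label{thm:introfm}
The maps $\alpha_r$ and $\alpha_r^{\FM}$ agree after multiplication by non-zero integers of valuation at most $3r$.
In degrees $\leqslant r-s-1$, both $p$-adically and modulo $p^n$, the period map of $S$ is a $p^{7r+\nu}$-quasi-isomorphism and that of $R$ is a $p^{b+\nu}$-quasi-isomorphism, where $b$ depends only on $p$ and $r$.
\end{thm}

The global theorem on nearby cycles of Fontaine--Laffaille modules \cite[Theorem 1.11]{Abh26} follows by the usual localisation (Corollary \ref{cor:global}).

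\subsection{The method}

Let $\pi = [\varepsilon]-1$ and let $\cH$ be the Herr complex, which computes $\RG(G_S,T(r))$.
The Wach module defines a subcomplex $\cW \subset \cH$, in which poles of order $r-k$ along $\pi=0$ are allowed in Koszul degree $k$.
The proof of Theorem \ref{thm:main} consists of three maps of complexes,
\begin{equation}\label{eq:zigzag}
\Syn(S,M,r) \longrightarrow \overline{\cT} \longleftarrow \cW \longrightarrow \cH .
\end{equation}
The last one is a quasi-isomorphism in degrees $\leqslant r-s-1$, with no error term.
It can therefore be checked modulo $p$, where it comes from one congruence for the Galois action.
For the other two, we observe that the elements vanishing to order $>r$ along $\pi=0$ contribute nothing up to $p^r$, because $p^{-r}\varphi$ contracts them.
Modulo these elements, $\Syn(S,M,r)$ and $\cW$ become two lattices in one complex $\overline{\cT}[1/p]$, and it remains to bound their distance.

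In comparison, the proof in \cite{Abh26} is a chain of more than a dozen maps.
It passes through rings of functions on several disks and annuli, with their filtrations, and exchanges $\varphi$ for $\psi$ four times.
Here these analytic and overconvergent rings do not occur, and $\psi$ is used once.
The Poincar\'e Lemma is needed only for the period map, whose definition involves it.
No result of \cite{Abh26} is used, nor is the case of constant coefficients.
Apart from basic properties of period rings and $(\varphi,\Gamma)$-modules, Theorem \ref{thm:main} rests on two general results that \cite{Abh26} also uses: the Herr complex computes Galois cohomology (Theorem \ref{thm:herr}), and the de Rham comparison isomorphism is filtered (Theorem \ref{thm:brinon}).

\subsection{Relation to earlier work}

Several ingredients are borrowed.
The Koszul complexes, the factorisation of $\gamma_i-1$ through $\partial_i$, and the use of two sets of variables to identify the period map come from \cite[\S4]{CN17} and \cite[\S6]{Abh26}; for the factorisation see also \cite[\S12]{BMS18}.
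The acyclicity of the kernel of $\psi$ goes back to Herr \cite{Her98}, and the way $\psi$ reduces poles on a Wach module to Berger \cite[Appendix A]{Ber03}.
The ideals of \S\ref{subsec:ideals} are those of Fontaine's proof of the fundamental exact sequence \cite[\S5]{Fon94}.
Wach \cite{Wac97} and Tsuji \cite{Tsu20} reduce modulo one of them in Fontaine--Laffaille theory.
Lemma \ref{lem:graded} is a form of Frobenius descent; compare \cite{MT20}.

The complex $\cW$ is an explicit analogue of the syntomic complexes of Bhatt, Morrow and Scholze \cite{BMS19}.
Over $O_F$ such a complex was defined in \cite{Abh24}, and shown to compute Bloch--Kato Selmer groups after inverting $p$.
For constant coefficients, the prismatic counterparts of the two halves of \eqref{eq:zigzag} are in \cite{AMMN22}, and in \cite[\S10]{BMS19} and \cite{BM23}.
With coefficients, the closest work is that of Hauck \cite{Hau25}.
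Using the syntomification stack, he proves the analogue of Proposition \ref{prop:etale} for vector bundle $F$-gauges.
His comparison with crystalline cohomology is rational and assumes properness, so it does not give Theorem \ref{thm:main}.
We do not use prismatic theory.

\subsection{Outline of the paper}

Sections \ref{sec:rings}--\ref{sec:galois} set up the rings, the coefficients and the Koszul complexes.
In \S\ref{sec:syntomic} we define $\cW$, deduce Theorem \ref{thm:main} from two propositions, and treat the first two maps of \eqref{eq:zigzag}.
The third map is treated in \S\ref{sec:phigamma}.
The period map, Galois descent and nearby cycles are the subject of \S\ref{sec:fm}.

\begin{nota}
We write $[\mathcal{L} \to \mathcal{L}']$ for a mapping fibre, $\mathcal{L}_n$ for $\mathcal{L}\otimes^{\mathbb{L}}\ZZ/p^n$, and $x^{[n]}$ for $x^n/n!$.
A $p^b$-\emph{isomorphism} is a map whose kernel and cokernel are killed by $p^b$.
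A $p^b$-\emph{quasi-isomorphism} induces $p^b$-isomorphisms on cohomology.
A morphism in the derived category $D(\ZZ_p)$ is a $p^b$-\emph{isogeny} if $p^b$ kills the cohomology of its cone.
Every object of $D(\ZZ_p)$ is the sum of its shifted cohomology modules, so $p^b$ then kills the cone itself.
Hence a $p^b$-isogeny and all its reductions modulo $p^n$ are $p^b$-quasi-isomorphisms.
\end{nota}

\section{Relative period rings}\label{sec:rings}

\subsection{Setup and notations}\label{subsec:setup}

Let $R$ and $S$ be as in the introduction, and give $R$ the Frobenius lift with $\varphi(X_i)=X_i^p$.
Let $\Rbar$ be the normalisation of $R$ in a universal cover of $R[1/p]$, and let $\Rbar^{\flat}$ be its tilt.
Fix compatible systems $\varepsilon$ and $X_i^{\flat}$ of $p$-power roots of $1$ and $X_i$, and write $\chi$ for the cyclotomic character.
In $\Ainf := W(\Rbar^{\flat})$ set
\[
\pi := [\varepsilon]-1, \qquad \pi_1 := \varphi^{-1}(\pi), \qquad \xi := \pi/\pi_1, \qquad q := \varphi(\xi).
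\]
Put $\At := W(\Rbar^{\flat}[1/\pi])$ and $t := \log[\varepsilon]$.
We use the rings $\Ainf \subset \Acris \subset \BdR^+$ of $\Rbar$ and the following standard facts (\cite[Chapters 5 and 6]{Bri08}, \cite[\S8.1]{AI08}).
The ring $\Rbar^{\flat}$ is integrally closed in $\Rbar^{\flat}[1/\pi]$, and on the latter $1-\varphi$ is surjective with kernel $\FF_p$.
The ring $\Ainf/\xi$ is the $p$-adic completion of $\Rbar$.
Each of $\xi$, $\pi$, $t$ is a non-zero-divisor generating $\Fil^1\BdR^+$.
For the induced filtrations, $\Fil^j\Ainf = \xi^j\Ainf$ and $\Fil^j\Acris$ is $p$-adically closed.
The action of $G_R$ on $\Acris/p^n$ is discrete.

\subsection{Cyclotomic coordinates}\label{subsec:coordinates}

We recall the coordinates of \cite[\S2]{CN17} and \cite[\S3]{Abh21}.
Let $A := R[[X_0]]$, and set $u_0 := 1+X_0$ and $u_i := X_i$ for $1\leqslant i\leqslant d$.
Extend $\varphi$ to $A$ by $\varphi(u_0)=u_0^p$.
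There is a $\varphi$-equivariant embedding $A \subset \Ainf$ with $u_0 = [\varepsilon^{1/p^m}]$ and $u_i = [X_i^{\flat}]$, which lifts $A/\xi = S \subset \Rbar$.
Thus $\pi = u_0^{p^m}-1$, and $\pi_1 \in A$ because $m\geqslant1$.
Define the $p$-adic completions
\[
\cA := A[1/X_0]^{\wedge} \subset \At, \qquad P := A\big[\xi^{[n]},\, n\in\NN\big]^{\wedge} \subset \Acris .
\]
In \cite{Abh26} the rings $A$, $\cA$, $P$ are called $R_{\varpi}^+$, $R_{\varpi}$, $R_{\varpi}^{\mathrm{PD}}$.
The divided power filtration of $P$ is the one induced from $\BdR^+$.
The derivations $\partial_i := u_i\,\partial/\partial u_i$, for $0\leqslant i\leqslant d$, satisfy $\partial_i\varphi = p\varphi\partial_i$.
We have $\partial_0t = p^m$, and $\partial_it=0$ for $i\geqslant1$.

The group $G := G_S$ acts on these rings through a quotient $\Gamma = \ZZ_p(1)^d\rtimes(1+p^m\ZZ_p)$, by $g(u_i) = [\varepsilon]^{\ell_i(g)}u_i$ with $\ell_i(g)\in\ZZ_p$.
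The action on $A/\pi$ is trivial.
Let $\gamma_0,\ldots,\gamma_d$ be the topological generators of $\Gamma$ with $\ell_i(\gamma_i)=1$ and $\ell_j(\gamma_i)=0$ for $j\neq i$.
Then $\chi(\gamma_0) = c := 1+p^m$, and $\gamma_0\gamma_i = \gamma_i^c\gamma_0$ for $i\geqslant1$.

Since the $u_i$ form a $p$-basis of $A/p$, we have
\begin{equation}\label{eq:pbasis}
A = \bigoplus_{\ba} u^{\ba}\varphi(A), \qquad \cA = \bigoplus_{\ba}u^{\ba}\varphi(\cA), \qquad \ba = (a_0,\ldots,a_d)\in\{0,\ldots,p-1\}^{d+1}.
\end{equation}
The modules $\cA/A$ and $\At/\Ainf$ are $p$-torsion free and $p$-adically separated.
Modulo $(p,X_0)$ the map $A\to\Ainf$ becomes $S/(\zeta_{p^m}-1)\to\Rbar/(\zeta_{p^m}-1)$, which is injective because $S$ is normal.
So $\cA/A\to\At/\Ainf$ is injective modulo $p$, hence injective:
\begin{equation}\label{eq:cap}
\cA\cap\Ainf = A.
\end{equation}

\subsection{Order of vanishing along \texorpdfstring{$\pi=0$}{pi=0}}\label{subsec:ideals}

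For $n\in\NN$ and $a = \lfloor n/(p-1)\rfloor$, set $\lambda_n := p^aa!$ and $\pi^{\{n\}} := \pi^n/\lambda_n$.
Legendre's formula gives $v_p(\lambda_n)\leqslant n$ and $\lambda_n/(n+1)!\in a!\,\ZZ_p$.

\begin{lem}\label{lem:ideals}
For $j\in\NN$, the map $A\to(A/\pi^j)[1/p]$ extends by continuity to $P$.
Let $I^j\subset\Fil^jP$ be its kernel, and put $I^j:=P$ for $j<0$.
These ideals are closed and $\Gamma$-stable, $P/I^j$ is $p$-torsion free, $I^jI^k\subset I^{j+k}$ and $\partial_iI^j\subset I^{j-1}$.
Moreover, for $j,k,r\in\NN$:
\begin{enumerate}
\item $\varphi(I^j)\subset p^jI^j$;
\item $A\cap I^j = \pi^jA$ and $p^rI^k\subset\pi^kA+I^{r+1}$;
\item $t/\pi\in1+I^1$, and $t^n/(n+1)!$ lies in $I^n$ and tends to $0$ in $P$.
\end{enumerate}
\end{lem}

\begin{proof}
We first show that $A[\xi^{[n]},\,n\in\NN] = \sum_nA\pi^{\{n\}}$.
The right side is the ring $A[y^{[a]},\,a\in\NN]$, where $y := \pi^{p-1}/p$.
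Write $\xi = \pi_1^{p-1}+pw$ with $w\in A$.
Multiplying by $\xi^{p-1}/p$ gives
\[
\xi^p/p = y+w\xi^{p-1}.
\]
So $y$ lies in the divided power ideal of $A[\xi^{[n]}]$, which proves one inclusion.
Conversely, let $n = pa+b$ with $a\geqslant1$ and $0\leqslant b<p$.
Up to a unit of $\ZZ_p$, the element $\xi^{[n]}$ equals $\xi^b(\xi^p/p)^{[a]} = \xi^b\sum_{i\leqslant a}y^{[a-i]}(w\xi^{p-2})^i\xi^{[i]}$, and we conclude by induction on $n$.

Thus the image of $A[\xi^{[n]}]$ in $(A/\pi^j)[1/p]$ lies in the finite $R$-module $\lambda_j^{-1}(A/\pi^j)$, and the map extends to $P$.
Every element of $P$ is a sum $\sum_nx_n\pi^{\{n\}}$ with $x_n\in A$ tending to $0$ $p$-adically.
If it belongs to $I^j$, then $\sum_{n<j}x_n\pi^{\{n\}}$ lies in $\lambda_j^{-1}A\cap\pi^jA[1/p] = A\pi^{\{j\}}$.
Hence $I^j$ consists of the sums over $n\geqslant j$.
The formal properties and (ii) follow from these two descriptions of $I^j$.
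For (i), use $\varphi(\pi^{\{n\}}) = q^n\pi^{\{n\}}$ and $q = p(y+\varphi(w))\in pP$.
For (iii), use
\[
\frac{t}{\pi} = \sum_n(-1)^n\frac{\lambda_n}{n+1}\,\pi^{\{n\}}, \qquad \frac{t^n}{(n+1)!} = \frac{\lambda_n}{(n+1)!}\Big(\frac t\pi\Big)^n\pi^{\{n\}}. \qedhere
\]
\end{proof}

In particular, $t/\pi$ is a unit in each $P/I^j$.

\subsection{Fat period rings}\label{subsec:fat}

For a $p$-adically complete $P$-module $L$, let $L\langle Y\rangle$ be the module of series $\sum_{\bn\in\NN^{d+1}}x_{\bn}(Y-1)^{[\bn]}$ in $Y_0,\ldots,Y_d$, with $x_{\bn}\in L$ tending to $0$.
It carries the operators $\partial_i' := Y_i\,\partial/\partial Y_i$.
A Frobenius or a $G$-action on $L$ is extended by $\varphi(Y_i)=Y_i^p$ and $g(Y_i) = [\varepsilon]^{-\ell_i(g)}Y_i$.
If $L$ is filtered, a series lies in $\Fil^j$ when $x_{\bn}\in\Fil^{j-|\bn|}L$ for all $\bn$.

With $Y_i = u_i\otimes u_i^{-1}$, the rings $P\langle Y\rangle$ and $\Acris\langle Y\rangle$ are the completed divided power envelopes of $A\otimes_{O_F}A\to S$ and of $A\otimes_{O_F}\Ainf\to\Ainf/\xi$ (see \cite[\S2.6]{CN17}).
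The first tensor factor gives a ring homomorphism
\[
\jmath : P\longrightarrow P\langle Y\rangle^{\Gamma}, \qquad \jmath(u_i) = u_iY_i, \qquad \jmath\varphi=\varphi\jmath, \qquad \jmath\partial_i = \partial_i'\jmath.
\]
Omitting $Y_0$ we obtain subrings $\cO P\subset\cO\Acris$, which are $R$-algebras through $\jmath$.
The first is the ring $\cO\mathbf{A}^{\mathrm{PD}}_{R,\varpi}$ of \cite{Abh21,Abh26}.
Similarly $\cO\BdR = \BdR^+[[Y_1-1,\ldots,Y_d-1]][1/t]$, and evaluation at $Y=1$ maps $\Fil^j\cO\BdR$ onto $\Fil^j\BdR$.

\begin{thm}[{\cite[Propositions 8.3.2 and 8.4.3]{Bri08}}]\label{thm:brinon}
Let $V$ be a crystalline representation of $G_R$.
The graded pieces of $\ODcris(V) := (\OBcris\otimes V)^{G_R}$ are finite projective $R[1/p]$-modules.
The isomorphism $\cO\BdR\otimes_{R[1/p]}\ODcris(V)\simeq\cO\BdR\otimes_{\QQ_p}V$ identifies the tensor product filtration with $\Fil^{\bullet}\cO\BdR\otimes V$.
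\end{thm}

\section{Finite height representations}\label{sec:wach}

Let $T$ be a finite free $\ZZ_p$-representation of $G_R$, and $V := T[1/p]$.
Its \'etale $(\varphi,\Gamma)$-module $\mathbf{D}(T)$ is a module over $\mathbf{A}_R := R[[\pi]][1/\pi]^{\wedge}\subset\cA$, and $\At\otimes_{\mathbf{A}_R}\mathbf{D}(T) = \At\otimes_{\ZZ_p}T$ (see \cite[Theorem 7.11]{And06}).

\begin{assum}\label{assum}
The representation $V$ is crystalline, and we are given $s,\nu\in\NN$ and the following modules.
\begin{enumerate}
\item A free $R[[\pi]]$-module $\mathbf{N}(T)\subset\mathbf{D}(T)\cap(\Ainf\otimes T)$, stable under $\varphi$ and $G_R$, with $\mathbf{A}_R\otimes\mathbf{N}(T) = \mathbf{D}(T)$.
The action of $G_R$ on $\mathbf{N}(T)/\pi$ is trivial, and the span of $\varphi(\mathbf{N}(T))$ contains $q^s\mathbf{N}(T)$.
\item A free $R$-module $M\subset\ODcris(V)$, stable under $\varphi$ and the connection, with $M[1/p] = \ODcris(V)$.
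Inside $\OBcris\otimes V$ we have
\[
p^{\nu}\big(\cO P\otimes_{R[[\pi]]}\mathbf{N}(T)\big)\subset\cO P\otimes_RM\subset\cO P\otimes_{R[[\pi]]}\mathbf{N}(T).
\]
\end{enumerate}
\end{assum}

Finite $q$-height representations are crystalline by \cite[Theorem 4.24]{Abh21}, so the setting of \cite{Abh26} is covered.
Let $N$, $N_P$ and $D$ be the scalar extensions of $\mathbf{N}(T)$ to $A$, $P$ and $\cA$.
Then $\Gamma$ acts trivially on $N/\pi N$.
Since $g(\pi)\equiv\chi(g)\pi \bmod \pi^2$, it acts on $\pi^kN/\pi^{k+1}N$ by $\chi^k$, for all $k\in\ZZ$.
We filter $N$ and $N_P$ by the inverse images of $\Fil^j\BdR\otimes V$.

\subsection{The filtration on a Wach module}

The following is known (see \cite[\S4]{Abh21}); we include the proof.

\begin{lem}\label{lem:nygaard}
For $j\in\NN$ we have $\Fil^jN = \{x\in N : \varphi(x)\in q^jN\}$.
\end{lem}

\begin{proof}
First we show that $\pi^sT\subset\Ainf\otimes_AN$.
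Let $y$ be the coordinate vector over $\At$ of an element of $\pi^sT$, in a basis of $N$.
Then $\varphi(y) = By$, where $B$ is $q^s$ times the inverse of the matrix of $\varphi$, so $B$ has entries in $A$.
Suppose that $y = y'+p^nz$, with $y'$ over $\Ainf$.
Then $\varphi(z)-Bz$ has entries in $\Ainf$.
The entries of $z \bmod p$ therefore generate a finite $\Rbar^{\flat}$-algebra, and so lie in $\Rbar^{\flat}$.
By induction on $n$, the entries of $y$ lie in $\Ainf$.

An element $x\in N$ lies in $\Fil^jN$ if and only if $\varphi(x)\in q^j\Ainf\otimes T$.
This holds if $\varphi(x)\in q^jN$.
Conversely, it implies that $\pi^sq^{-j}\varphi(x)$ has coordinates in $\cA\cap\Ainf$, so $\pi^s\varphi(x)\in q^jN$ by \eqref{eq:cap}.
The ring $A/q^j$ is $p$-torsion free, and $\pi$ divides $p^j$ in it because $q\equiv p\bmod\pi$.
Hence $\varphi(x)\in q^jN$.
\end{proof}

\subsection{The crystalline lattice}

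Equip $M_P := P\otimes_RM$ with the diagonal Frobenius, the diagonal connection $(\partial_0,\ldots,\partial_d)$, and the filtration induced from the tensor product filtration on $M_P[1/p]$.
Griffiths transversality holds for it, as it does for both factors.
By Assumption \ref{assum} (ii), the formula $\tau(f\otimes x) := \jmath(f)x$ defines a map
\[
\tau : M_P\longrightarrow N_P\langle Y\rangle^{\Gamma}, \qquad \tau\varphi = \varphi\tau, \qquad \tau\partial_i = \partial_i'\tau.
\]

\begin{lem}\label{lem:lattice}
The map $x\mapsto\tau(x)|_{Y=1}$ identifies $M_P$, compatibly with $\varphi$, with a $P$-submodule of $N_P$ containing $p^{\nu}N_P$.
Under this identification:
\begin{enumerate}
\item $\Fil^jM_P = M_P\cap\Fil^jN_P$;
\item $M_P$ is stable under $\Gamma$, which acts by the Taylor formula
\begin{equation}\label{eq:taylor}
g(x) = \sum_{\bn\in\NN^{d+1}}\Big(\prod_i(\ell_i(g)t)^{[n_i]}\Big)\,\partial^{\bn}(x);
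\end{equation}
\item the coefficient of $(Y-1)^{[\bn]}$ in $\tau(x)$ is $\prod_i\partial_i(\partial_i-1)\cdots(\partial_i-n_i+1)(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
The map is the base change of $\cO P\otimes M\subset\cO P\otimes\mathbf{N}(T)$ along $Y\mapsto1$.
So it is a map of free $P$-modules of the same rank with cokernel killed by $p^{\nu}$, and hence it is injective.

Setting $Y=1$ in Theorem \ref{thm:brinon} shows that $\BdR\otimes_RM\simeq\BdR\otimes V$ is a filtered isomorphism.
Split the filtration of $M[1/p]$ by projective summands $M_i$.
For $L = P[1/p]$ and for $L=\BdR$ we then have $\Fil^j(L\otimes_R M) = \bigoplus_i\Fil^{j-i}L\otimes M_i$, and (i) follows.

For any $f\in N_P\langle Y\rangle$ we have
\[
f\big([\varepsilon]^{\ell_0(g)},\ldots,[\varepsilon]^{\ell_d(g)}\big) = \sum_{\bn}\Big(\prod_i(\ell_i(g)t)^{[n_i]}\Big)\,(\partial'^{\,\bn}f)(1),
\]
as one sees on monomials in $Y$ and extends by linearity and continuity.
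If $f$ is $\Gamma$-invariant, the left side is $g(f(1))$.
Taking $f=\tau(x)$ gives (ii).
Finally, (iii) follows from $Y_i^n(\partial/\partial Y_i)^n = \partial_i'(\partial_i'-1)\cdots(\partial_i'-n+1)$.
\end{proof}

\section{Galois cohomology complexes}\label{sec:galois}

By a \emph{cube} we mean a family of modules indexed by the subsets $J\subset\{0,\ldots,d\}$, with commuting \emph{edge maps} from $J$ to $J\cup\{i\}$ for $i\notin J$.
We identify a cube with its total complex, in which the vertex $J$ has degree $|J|$.
A cube is acyclic if all its edges in one direction $i$ are bijective.

\subsection{Koszul complexes}\label{subsec:koszul}

Let $L$ be an inverse limit of discrete $p$-primary $\Gamma$-modules.
This covers $N$ and $D$ with their weak topologies, and $N_P$ with its $p$-adic topology.
For $J\subset\{1,\ldots,d\}$ put $\delta_J := \prod_{i\in J}(1+\gamma_i+\cdots+\gamma_i^{c-1})$, a unit of $\Lambda := \ZZ_p[[\Gamma]]$.

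\begin{defi}
The cube $\Kos(L)$ has $L$ at every vertex.
Its edge from $J$ to $J\cup\{i\}$ is $\gamma_i-1$ if $i\geqslant1$, and $\delta_J^{-1}\gamma_0-1$ if $i=0$.
\end{defi}

The edges commute because $\gamma_0(\gamma_i-1) = \delta_{\{i\}}(\gamma_i-1)\gamma_0$.
Right multiplication by the same elements gives a complex of free $\Lambda$-modules, and applying $\mathrm{Hom}_{\Lambda}(-,L)$ to it gives $\Kos(L)$.
This complex resolves $\ZZ_p$.
Indeed, its faces $0\in J$ and $0\notin J$ are Koszul resolutions of $\ZZ_p[[1+p^m\ZZ_p]]$, and the map between them induces $\gamma_0-1$.
Fix a homotopy equivalence with the completed bar resolution which is the identity in degree $0$.
It gives a quasi-isomorphism to the complex of continuous cochains, natural in $L$:
\begin{equation}\label{eq:cochains}
\Kos(L)\longrightarrow C(\Gamma,L).
\end{equation}

Let $L^0\supset L^1\supset\cdots$ be closed $\Gamma$-submodules of $L$ such that $\Gamma$ acts on $L^k/L^{k+1}$ by $\chi^k$.
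If $|J|=k$, both $\gamma_0$ and $\delta_J$ act on this quotient by $c^k$, so every edge leaving $J$ maps $L^k$ into $L^{k+1}$.
We write $\Kos(L^{\bullet})\subset\Kos(L)$ for the subcube with $L^{|J|}$ at the vertex $J$.

\subsection{The Herr complex}

Set
\[
\cK := \Kos(D(r)), \qquad \cH := \big[\cK\xrightarrow{1-\varphi}\cK\big], \qquad \widetilde{\cB} := \big[\At\xrightarrow{1-\varphi}\At\big]\otimes T(r).
\]

\begin{thm}[{\cite{Her98}, \cite[Theorem 3.3]{AI08}}]\label{thm:herr}
The natural maps
\[
C\big(\Gamma,\big[\mathbf{D}(T)(r)\xrightarrow{1-\varphi}\mathbf{D}(T)(r)\big]\big)\longrightarrow C(G,\widetilde{\cB})\longleftarrow C(G,T(r))
\]
are quasi-isomorphisms, and the same holds for $T/p^n$.
\end{thm}

Since $\varphi^m(D)\subset\mathbf{D}(T)$, the operator $1-\varphi$ is bijective on $D/\mathbf{D}(T)$.
So we may replace $\mathbf{D}(T)$ by $D$, and \eqref{eq:cochains} gives
\begin{equation}\label{eq:herr}
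\cH\simeq\RG(G,T(r)).
\end{equation}

\subsection{From connections to the action of \texorpdfstring{$\Gamma$}{Gamma}}\label{subsec:beta}

Let $L$ be a $p$-adically complete $P$-module with an integrable connection $(\partial_0,\ldots,\partial_d)$.
Assume that it has a Frobenius with $\partial_i\varphi = p\varphi\partial_i$, and a filtration by closed submodules which is compatible with that of $P$ and satisfies Griffiths transversality.
In the basis $d\log u_i$, its de Rham complex $\DR(L)$ is the cube with vertices $L$ and edges $\partial_i$.
In degree $k$, the subcomplex $\Fil^r\DR(L)$ has vertices $\Fil^{r-k}L$, and the Frobenius of $\DR(L)$ is $p^k\varphi$.

By Lemma \ref{lem:ideals} (iii), the operators
\[
v_i := \sum_{n\geqslant0}\frac{t^n}{(n+1)!}\,\partial_i^n
\]
converge on $L$ and preserve its filtration.
For $J = \{i_1<\cdots<i_k\}$ put $v_J := v_{i_k}\cdots v_{i_1}$.

\begin{lem}\label{lem:beta}
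Suppose that $\Gamma$ acts on $L$ by \eqref{eq:taylor}.
Then the maps $t^{|J|}v_J$ define a morphism of complexes $\beta : \DR(L)\to\Kos(L)$, natural in $L$.
It commutes with Frobenius and sends $\Fil^r\DR(L)$ into $\Kos(\Fil^rL)$.
\end{lem}

\begin{proof}
Put $\beta_i := tv_i$, so that $\gamma_i-1 = \beta_i\partial_i$.
For $i\geqslant1$ the operator $\partial_i$ commutes with $t$, with all $\beta_j$ and with $\gamma_0$.
Hence $\beta_1,\ldots,\beta_d$ commute, $t^{|J|}v_J = \beta_{i_k}\cdots\beta_{i_1} =: \beta_J$, and $\beta_{J\cup\{i\}}\partial_i = (\gamma_i-1)\beta_J$ for $i\geqslant1$, $i\notin J$.
Next, $\gamma_0(t) = ct$, so the formal identity
\[
\frac{e^{ctZ}-1}{Z} = \big(1+e^{tZ}+\cdots+e^{(c-1)tZ}\big)\,\frac{e^{tZ}-1}{Z}
\]
gives $\gamma_0\beta_i = \delta_{\{i\}}\beta_i\gamma_0$ for $i\geqslant1$.
For $0\notin J$ we obtain $(\delta_J^{-1}\gamma_0-1)\beta_J = \beta_J(\gamma_0-1) = \beta_{J\cup\{0\}}\partial_0$.
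The remaining claims follow from $\varphi v_i = v_i\varphi$, $\varphi(t) = pt$ and $t\in\Fil^1P$.
\end{proof}

\section{Syntomic complexes and Wach modules}\label{sec:syntomic}

From now on Assumption \ref{assum} is in force and $r\geqslant s+1$.

\subsection{Formulation of the two comparisons}

For a filtered complex $\mathcal{L}$ with a Frobenius $\varphi$, write $\syn(\mathcal{L}) := [\Fil^r\mathcal{L}\xrightarrow{p^r-\varphi}\mathcal{L}]$.

\begin{defi}\label{defi:syn}
The \emph{syntomic complex} is $\Syn(S,M,r) := \syn(\DR(M_P))$.
Likewise $\Syn(R,M,r) := \syn(\DR(M))$, where $\DR(M)$ is formed with $\partial_1,\ldots,\partial_d$.
\end{defi}

These are the complexes of \cite[\S5.1]{Abh26}.
The group $\Gamma$ acts by $\chi^k$ on $(\pi^{k-r}N/\pi^{k-r+1}N)(r)$, so the following makes sense.

\begin{defi}
Let $\cC := \Kos(\pi^{\bullet-r}N(r))\subset\cK$ and $\cC' := \cC\cap\varphi^{-1}(\cC)$, and set
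\[
\cW := \big[\cC'\xrightarrow{1-\varphi}\cC\big]\subset\cH.
\]
\end{defi}

We also need a version of $\cW$ over $P$.
The module $I^kN_P/I^{k+1}N_P$ embeds into $(\pi^kN/\pi^{k+1}N)[1/p]$, so $\Gamma$ acts on it by $\chi^k$.
Let $\cC_P := \Kos(I^{\bullet}N_P)$ and $\Fil^r\cC_P := \cC_P\cap\Kos(\Fil^rN_P)$.
The latter contains $\cZ_P := \cC_P\cap\Kos(I^{r+1}N_P)$.
Set
\[
\cT := \syn(\cC_P), \qquad \overline{\cT} := \cT/\syn(\cZ_P),
\]
and let $\pr : \cT\to\overline{\cT}$ be the projection.
All these complexes have $p$-torsion free terms.

Lemmas \ref{lem:lattice} and \ref{lem:beta} give a morphism $\beta : \Syn(S,M,r)\to\cT$.
Multiplication by $t^r$ gives a $\Gamma$-equivariant map $\pi^{-r}N(r)\to N_P$, which sends $\cC$ into $\cC_P$.
For $x\in\cC$ we have
\begin{equation}\label{eq:Cprime}
x\in\cC'\iff t^rx\in\Fil^r\cC_P.
\end{equation}
In degrees $k\geqslant r$ both conditions always hold.
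In degrees $k<r$ this is Lemma \ref{lem:nygaard}, applied to $\pi^{r-k}x$ with $j=r-k$.
Since $(p^r-\varphi)t^r = p^rt^r(1-\varphi)$, the pair $(t^r,p^rt^r)$ defines a morphism $\sigma : \cW\to\cT$.

\begin{prop}\label{prop:crys}
\begin{enumerate}
\item The cohomology of the kernel of $\pr$ is killed by $p^r$.
\item The kernel of $\pr\circ\sigma$ is acyclic, and its cokernel is killed by $p^{2r}$.
\item The cohomology of the kernel of $\pr\circ\beta$ is killed by $p^r$, and its cokernel is killed by $p^{r+\nu}$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:etale}
The maps $H^k(\cW)\to H^k(\cH)$ and $H^k(\cW_n)\to H^k(\cH_n)$ are bijective for $k\leqslant r-s-1$ and injective for $k=r-s$.
\end{prop}

\subsection{Proof of Theorem \ref{thm:main}}

By Proposition \ref{prop:crys} (ii), the complex $\cW$ is quasi-isomorphic to its image $\overline{\cW}\subset\overline{\cT}$, and this image contains $p^{2r}\overline{\cT}$.
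So $p^{2r}\pr\circ\beta$ maps $\Syn(S,M,r)$ into $\overline{\cW}$.
By (iii), its kernel has cohomology killed by $p^r$, and its cokernel in $\overline{\cW}$ is killed by $p^{3r+\nu}$.
We obtain a $p^{4r+\nu}$-isogeny
\begin{equation}\label{eq:mu}
\mu : \Syn(S,M,r)\longrightarrow\cW \qquad\text{with}\qquad \pr\circ\sigma\circ\mu = p^{2r}\pr\circ\beta .
\end{equation}
Let $\alpha_r$ be the composite of $\mu$, the inclusion $\cW\subset\cH$ and \eqref{eq:herr}.
The theorem follows from Proposition \ref{prop:etale}. \qed

\subsection{Proof of Proposition \ref{prop:crys}}\label{subsec:crys}

We use the following remark.
\begin{itemize}
\item[$(*)$] Let $\cZ$ be a complex of $p$-adically complete, $p$-torsion free modules with an endomorphism $\varphi$ such that $\varphi(\cZ)\subset p^{r+1}\cZ$.
Then $p^r-\varphi$ is $p^r$ times an automorphism, so the cohomology of its fibre is killed by $p^r$.
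\end{itemize}

(i) By Lemma \ref{lem:ideals} (i), the remark applies to $\cZ_P$.

(ii) We have $N\cap I^{r+1}N_P = \pi^{r+1}N$, and $t/\pi$ is a unit modulo $I^{r+1}$.
So the kernel is the fibre of $1-\varphi$ on the cube with vertices $\pi^{\max(k-r,1)}N(r)$ in degree $k$.
On these modules $\varphi$ is topologically nilpotent, since $\varphi^n(\pi)\in\pi\,(p,X_0)^n$.
Hence $1-\varphi$ is bijective and the kernel is acyclic.

Let $y\in I^kN_P$.
By Lemma \ref{lem:ideals} (ii), applied to $(t/\pi)^{-r}y$ modulo $I^{r+1}$, there is $x\in\pi^{k-r}N$ with $p^ry\equiv t^rx \bmod I^{r+1}N_P$.
If $y\in\Fil^rN_P$, then $x\in\cC'$ by \eqref{eq:Cprime}.
So the cokernel is killed by $p^r$ in the first column and by $p^{2r}$ in the second.

(iii) We claim that each $v_i$ induces an automorphism of $M_P/I^jM_P$, and that its inverse also preserves the image of the filtration $\Fil^{\bullet}M_P$.
By Lemma \ref{lem:ideals}, $v_i$ preserves each $I^aM_P$.
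After inverting $p$, the torsion free module $I^aM_P/I^{a+1}M_P$ is spanned by the elements $t^ax$ with $x\in M_P$.
By the Leibniz rule, $v_i$ acts on it as $1$ if $i\geqslant1$, and $v_0$ acts as the scalar
\[
\sum_{n=0}^a\binom an\frac{p^{mn}}{n+1}\in1+p\ZZ_p .
\]
Thus on $M_P/I^jM_P$ the operator $v_i$ is killed by a polynomial over $\ZZ_p$ with unit constant term.
It therefore has an inverse which is a polynomial in $v_i$.
This proves the claim.

Now let $|J| = k\leqslant r$.
The map $t^kv_J$ induces the composite
\[
M_P/I^{r+1-k}M_P\xrightarrow[\ \sim\ ]{v_J}M_P/I^{r+1-k}M_P\xrightarrow{\ t^k\ }I^kN_P/I^{r+1}N_P .
\]
The second arrow is injective, as one sees after inverting $p$.
By Lemma \ref{lem:lattice} (i), $t^kx\in\Fil^rN_P$ if and only if $x\in\Fil^{r-k}M_P$.
Moreover,
\[
p^{r+\nu}I^kN_P\subset p^{\nu}\pi^kN+I^{r+1}N_P\subset t^kM_P+I^{r+1}N_P .
\]
The vertices of $\overline{\cT}$ with $k>r$ are zero.
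So the cokernel is killed by $p^{r+\nu}$ in both columns, and the kernel is $\syn(\cZ)$, where $\cZ\subset\Fil^r\DR(M_P)$ has vertices $I^{r+1-k}M_P$ in degree $k$.
The Frobenius of $\cZ$ is $p^k\varphi$ in degree $k$, so $(*)$ applies by Lemma \ref{lem:ideals} (i). \qed

\section{Wach modules and \texorpdfstring{$(\varphi,\Gamma)$}{(phi,Gamma)}-modules}\label{sec:phigamma}

In this section we prove Proposition \ref{prop:etale}.
As $D$ is \'etale, \eqref{eq:pbasis} gives $D = \bigoplus_{\ba}D_{\ba}$, where $D_{\ba} := u^{\ba}\varphi(D)$.
The $A$-span of $\varphi(N)$ is $U := \bigoplus_{\ba}U_{\ba}$, where $U_{\ba} := u^{\ba}\varphi(N)$, and
\[
q^sN\subset U\subset N.
\]
Since $\pi = \varphi(\pi_1)$, each $U_{\ba}$ is a $\Gamma$-stable $\ZZ_p[[\pi]]$-module, and each $D_{\ba}$ is stable under $\Gamma$ and $\pi^{\pm1}$.
Here a bar will denote the image in $\overline{D} := D/p$.
We have $\overline{D}_{\ba} = \bigcup_{j\in\ZZ}\pi^j\overline{U}_{\ba}$.
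Tate twists can be ignored modulo $p$, since $\chi\equiv1\bmod p$ on $\Gamma$.

\subsection{The action of \texorpdfstring{$\Gamma$}{Gamma} modulo \texorpdfstring{$p$}{p}}

\begin{lem}\label{lem:congruence}
Let $f$ be an edge map of $\Kos(D)$ in the direction $i$.
For $j\in\ZZ$ and $x\in\pi^j\overline{U}_{\ba}$ we have
\[
f(x)\equiv a_i\pi x \mod \pi^{j+2}\overline{U}_{\ba}.
\]
\end{lem}

\begin{proof}
Write $x = \pi^ju^{\ba}\varphi(y)$ with $y\in\overline{N}$.
Modulo $p$ we have $\gamma_0(\pi) = \pi+\pi^{p^m}(1+\pi)$, and the other $\gamma_i$ fix $\pi$.
Further, $\gamma_i(u^{\ba}) = (1+\pi)^{a_i}u^{\ba}$, and $(\gamma_i-1)\varphi(y)$ lies in $\varphi(\pi\overline{N}) = \pi^p\varphi(\overline{N})$.
As $p\geqslant3$, this proves the claim for $f = \gamma_i-1$.
For $i\geqslant1$ we have $\delta_{\{i\}}\equiv1+\gamma_i(\gamma_i-1)^{p^m-1}\bmod p$.
So $\delta_J$ acts trivially on $\pi^j\overline{U}_{\ba}/\pi^{j+2}\overline{U}_{\ba}$, and the claim follows for $f = \delta_J^{-1}\gamma_0-1$.
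\end{proof}

\begin{lem}\label{lem:graded}
We have $N = \bigoplus_{\ba}N_{\ba}$, where $N_{\ba} := N\cap D_{\ba}$.
\end{lem}

\begin{proof}
The operators $\theta_i := \pi^{-1}(\gamma_i-1)$ preserve $N$ and $D_{\ba}$.
They also preserve $U_{\ba}$, since $\Gamma$ acts trivially on $U_{\ba}/\pi U_{\ba}$.
By Lemma \ref{lem:congruence}, $\theta_i-a_i$ is locally nilpotent on $D_{\ba}/(U_{\ba}+pD_{\ba})$.
Hence it is locally nilpotent on $D_{\ba}/(U_{\ba}+p^nD_{\ba})$ for every $n$.

Let $x = \sum_{\ba}x_{\ba}\in N$ with $x_{\ba}\in D_{\ba}$, and fix $n$.
Choose $h$ such that $(\theta_i-a_i)^hx_{\ba}\in U+p^nD$ for all $i$ and $\ba$.
By the Chinese remainder theorem there are $f_0,\ldots,f_{p-1}\in\ZZ_p[Z]$ such that, for $0\leqslant b<p$, the polynomial $f_a$ is congruent modulo $(Z-b)^h$ to $1$ if $b=a$ and to $0$ otherwise.
Then
\[
x_{\ba}\equiv f_{a_0}(\theta_0)\cdots f_{a_d}(\theta_d)\,x \mod U+p^nD,
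\]
so $x_{\ba}\in N+p^nD$.
Since $D/N$ is $p$-adically separated, $x_{\ba}\in N$.
\end{proof}

\subsection{The operator \texorpdfstring{$\psi$}{psi}}

Define $\psi : D\to D$ by requiring $\varphi(\psi(x))$ to be the component of $x$ in $D_{\mathbf{0}}$.
It commutes with $\Gamma$, and satisfies $\psi\varphi=1$ and $\psi(\varphi(f)x) = f\psi(x)$ for $f\in\cA$.

\begin{lem}\label{lem:psi}
Let $E_j := \psi(\pi^{-j}N)$.
If $j\geqslant s$, then $E_j\subset\xi^{j-s}\pi^{-j}N$.
If $j>s$, then $\psi-1$ is bijective on $\overline{D}/\overline{E}_j$.
\end{lem}

\begin{proof}
We have $\xi^s\psi(N) = \psi(q^sN)\subset\psi(U) = N$ and $E_j = \pi_1^{-j}\psi(N) = \xi^j\pi^{-j}\psi(N)$.
This gives the first claim, and with it $\psi(E_j)\subset E_j$.
Modulo $p$ we have $\varphi(X_0) = X_0^p$, and $X_0$ divides $\xi$.
So for $j>s$ and $h\in\NN$,
\[
\psi\big(X_0^{-h-1}\overline{E}_j\big)\subset\psi\big(X_0^{-h}\pi^{-j}\overline{N}\big)\subset\psi\big(X_0^{-ph}\pi^{-j}\overline{N}\big) = X_0^{-h}\overline{E}_j .
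\]
Since $N\subset E_j$, the modules $X_0^{-h}\overline{E}_j$ exhaust $\overline{D}$.
Hence $\psi$ is locally nilpotent on $\overline{D}/\overline{E}_j$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:etale}}

Let $\cQ := \cH/\cW = [\cK/\cC'\xrightarrow{1-\varphi}\cK/\cC]$.
Its terms are $p$-torsion free and $p$-adically complete, because this holds for $D/N$ and $(1,\varphi)$ embeds $\cK/\cC'$ into $(\cK/\cC)^2$.
By d\'evissage and passage to the limit, it suffices to prove that $H^k(\cQ/p) = 0$ for $k\leqslant r-s-1$.

By Lemma \ref{lem:graded} we have $\cK/\cC = \bigoplus_{\ba}(\cK/\cC)_{\ba}$, where $(\cK/\cC)_{\ba}$ has vertices $(D_{\ba}/\pi^{k-r}N_{\ba})(r)$ in degree $k$.
The same lemma gives $\varphi^{-1}(\cC) = \psi(\cC)$, and $\psi$ identifies $(\cK/\cC)_{\mathbf{0}}$ with $\cK/\psi(\cC)$.
Applying $\psi$ to the second column of $\cQ$, we get an exact sequence of complexes with $p$-torsion free terms,
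\[
0\longrightarrow\bigoplus_{\ba\neq\mathbf{0}}(\cK/\cC)_{\ba}[-1]\longrightarrow\cQ\longrightarrow\big[\cK/\cC'\xrightarrow{\psi-1}\cK/\psi(\cC)\big]\longrightarrow0 .
\]

Let $\ba\neq\mathbf{0}$, choose $i$ with $a_i\neq0$, and let $f$ be an edge in the direction $i$.
Since $U_{\ba}\subset N_{\ba}$, Lemma \ref{lem:congruence} shows that $\pi^{-1}f-a_i$ is locally nilpotent on the source $\overline{D}_{\ba}/\pi^{k-r}\overline{N}_{\ba}$ of $f$.
So $f$ is bijective modulo $p$, and the complex on the left is acyclic modulo $p$.

In degree $k$ the vertices of $\psi(\cC)$ are $E_{r-k}(r)$.
For $k\leqslant r-s-1$, Lemma \ref{lem:psi} shows that they lie in $\cC$, so that $\cC' = \psi(\cC)$ in these degrees.
It also shows that $\psi-1$ is bijective modulo $p$ in these degrees.
Hence the complex on the right has no cohomology modulo $p$ in degrees $\leqslant r-s-1$. \qed

\medskip
This completes the proof of Theorem \ref{thm:main}.

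\section{The period map and \texorpdfstring{$p$}{p}-adic nearby cycles}\label{sec:fm}

In this section the coefficients of all cochain complexes are taken modulo $p^n$, and we omit the index $n$.
All maps are compatible as $n$ varies.
So the constructions and identities take place in the derived category of inverse systems, and the $p$-adic statements follow by taking homotopy limits.

\subsection{The Fontaine--Messing period map}

Write $\DR'$ for the de Rham complex formed with the operators $\partial_i'$.
For a filtered module $L$ as in \S\ref{subsec:fat}, the inclusion $L\to\DR'(L\langle Y\rangle)$ is a filtered homotopy equivalence.
This is the Poincar\'e Lemma; the homotopy is termwise integration of divided powers.
Put $\cB := \syn(\Acris\otimes T)$.
The map $\tau$ takes values in $G$-invariants, so it gives
\begin{equation}\label{eq:fmtilde}
\widetilde{\alpha} : \Syn(S,M,r)\xrightarrow{\ \tau\ }C\big(G,\syn\,\DR'(\Acris\langle Y\rangle\otimes T)\big)\xleftarrow{\ \sim\ }C(G,\cB).
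\end{equation}
Let $\Fil^r_p\Acris$ be the set of $x\in\Fil^r\Acris$ with $\varphi(x)\in p^r\Acris$.
The fundamental exact sequence \cite[Theorem A3.26]{Tsu99} reads
\[
0\longrightarrow\ZZ_p\,t^r/\lambda_r\longrightarrow\Fil^r_p\Acris\xrightarrow{1-p^{-r}\varphi}\Acris\longrightarrow0 .
\]
We identify its kernel, usually written $\ZZ_p(r)'$, with $\ZZ_p(r)$ through the basis $t^r/\lambda_r$.
The pair $(p^r,1)$ maps $\syn(\Acris)$ to the fibre of $1-p^{-r}\varphi$, and so induces $\rho : C(G,\cB)\to C(G,T(r))$.
The \emph{period map} is $\alpha_r^{\FM} := \rho\circ\widetilde{\alpha}$.
Omitting $Y_0$ and replacing $G$ by $G_R$ defines the period map of $R$.

This is the map of \cite[\S6.7]{Abh26}.
There the last step is written as the inverse, up to a power of $p$, of the map induced by $T(r)'\to\cB$.
Our $\rho$ is such an inverse: its composite with that map is $p^r$.

\begin{thm}\label{thm:fm}
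We have $p^{3r}\alpha_r^{\FM} = p^{2r}\lambda_r\alpha_r$.
In particular, $\alpha_r^{\FM}$ induces $p^{7r+\nu}$-isomorphisms on $H^k$ for $k\leqslant r-s-1$, both $p$-adically and modulo $p^n$.
\end{thm}

\begin{proof}
The map \eqref{eq:cochains}, inflation and $N_P\to\Acris\otimes T$ define $\iota : \cT\to C(G,\cB)$.
Let $\omega : \cW\to C(G,T(r))$ be given by \eqref{eq:herr}, so that $\alpha_r = \omega\mu$.
We will show that
\begin{equation}\label{eq:two}
\iota\beta = \widetilde{\alpha}\qquad\text{and}\qquad\rho\iota\sigma = p^r\lambda_r\omega .
\end{equation}
By \eqref{eq:mu}, the difference $\sigma\mu-p^{2r}\beta$ factors through the kernel of $\pr$.
So $p^r\sigma\mu = p^{3r}\beta$ by Proposition \ref{prop:crys} (i).
Composing with $\rho\iota$ and using \eqref{eq:two} gives the first claim.
The second follows from Theorem \ref{thm:main}, since $v_p(\lambda_r)\leqslant r$.

\emph{The first identity.}
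Let $L := M_P\langle Y\rangle$.
Let $\partial_i$ act on the coefficients of a series, and put $\partial_i'' := \partial_i-\partial_i'$.
These operators form a connection on the $P$-module $L$ which commutes with the $\partial_j'$.
The group $\Gamma$ acts on $L$ by \eqref{eq:taylor} with $\partial''$ in place of $\partial$, because both sides are multiplicative and they agree on $M_P$ and on the $Y_i$.
By Lemma \ref{lem:lattice} (iii), $\tau$ is a filtered map $M_P\to L$ and $\partial_i''\tau=0$.

Let $\mathcal{E} := \DR''(\DR'(L))$ be the de Rham complex of both families of operators, with basic $1$-forms $e_i'$ and $e_i''$.
There are two maps $f',f'' : \DR(M_P)\to\mathcal{E}$, compatible with filtration and Frobenius.
The map $f'$ applies $\tau$ and sends $d\log u_i$ to $e_i'$.
The map $f''$ is the inclusion of constants and sends $d\log u_i$ to $e_i''$.
They have a common left inverse, given by $Y\mapsto1$ and $e_i',e_i''\mapsto d\log u_i$.
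By the Poincar\'e Lemma $\syn(f'')$ is a quasi-isomorphism, so $\syn(f') = \syn(f'')$ in the derived category.

Now Lemma \ref{lem:beta} for $\partial''$, followed by \eqref{eq:cochains}, gives a map
\[
\syn(\mathcal{E})\longrightarrow\Kos\big(\syn\,\DR'(L)\big)\longrightarrow C\big(G,\syn\,\DR'(\Acris\langle Y\rangle\otimes T)\big).
\]
Its composite with $\syn(f')$ is the first arrow of \eqref{eq:fmtilde}, since $\beta$ and \eqref{eq:cochains} are the identity in degree $0$.
By naturality, its composite with $\syn(f'')$ is $\iota\beta$ followed by the second arrow of \eqref{eq:fmtilde}.
Thus $\iota\beta = \widetilde{\alpha}$.

\emph{The second identity.}
Let $\cB_{\inf} := [\pi_1^{-r}\Ainf\xrightarrow{1-\varphi}\pi^{-r}\Ainf]\otimes T(r)$.
The vertices of $\cC'$ lie in $\pi^{-r}\Fil^rN(r)\subset\pi_1^{-r}\Ainf\otimes T(r)$, by \eqref{eq:Cprime}.
So \eqref{eq:cochains} gives a commutative diagram
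\[
\begin{tikzcd}[column sep=large]
\cH \arrow[d] & \cW \arrow[l] \arrow[r,"\sigma"] \arrow[d] & \cT \arrow[d,"\iota"]\\
C(G,\widetilde{\cB}) & C(G,\cB_{\inf}) \arrow[l] \arrow[r,"{(t^r,\,p^rt^r)}"] & C(G,\cB).
\end{tikzcd}
\]
The composite $C(G,T(r))\to C(G,\cB_{\inf})\to C(G,\cB)\xrightarrow{\rho}C(G,T(r))$ is $p^r\lambda_r$.
It remains to see that its first arrow is a quasi-isomorphism.

If $x\in\Rbar^{\flat}[1/\pi]$ and $x-x^p\in\pi^{-r}\Rbar^{\flat}$, then $y = \pi_1^rx$ satisfies $y^p-\xi^ry\in\Rbar^{\flat}$, so $y\in\Rbar^{\flat}$.
Hence
\[
0\longrightarrow\ZZ/p^n\longrightarrow\pi_1^{-r}\Ainf/p^n\xrightarrow{1-\varphi}\pi^{-r}\Ainf/p^n\longrightarrow0
\]
is exact for $n=1$, and so for all $n$.
The surjection has a continuous set-theoretic section, because $1-\varphi$ is a homeomorphism of the open subgroup $\pi\Ainf/p^n$.
So the sequence stays exact after tensoring with $T(r)$ and taking continuous cochains.
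\end{proof}

\subsection{Galois descent}

Take $m=1$.
The group $\Delta := G_R/G_S\simeq\mu_{p-1}\subset\ZZ_p^{\times}$ has order prime to $p$.
Let $\zeta\in\mu_{p-1}$ act $R$-linearly on $P$ by $u_0\mapsto u_0^{\zeta}$.
This lifts the action on $S$, and induces an action of $\Delta$ on $\Syn(S,M,r)$.

\begin{lem}\label{lem:descent}
The inclusion $\Syn(R,M,r)\to\Syn(S,M,r)^{\Delta}$ is a $p^{b}$-isogeny, for some $b$ depending only on $p$ and $r$.
\end{lem}

\begin{proof}
Let $\overline{\Syn} := \Syn(S,M,r)/\syn(\cZ)$, with $\cZ$ as in \S\ref{subsec:crys} (iii).
The kernel of $\Syn(R,M,r)\to\overline{\Syn}^{\Delta}$ consists of the forms of degree $>r$ in both columns.
The remark $(*)$ applies to this kernel and to $\syn(\cZ)$.
So it suffices to bound the cohomology of the cokernel $\cQ$.

We have $M_P/I^jM_P = \Lambda_j\otimes_{\ZZ_p}M$, where $\Lambda_j$ is an order in $B_j := \QQ_p[u_0]/\pi^j$ depending only on $p$ and $j$.
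For $j\geqslant1$ the ring $\ZZ_p$ is a direct summand of $\Lambda_j$, and the first column of $\cQ$ embeds into the second.
So $\cQ$ has $p$-torsion free terms.

Put $z := u_0\exp(-t/p)\in B_j$.
Then $B_j = B_1[t]/t^j$, where $B_1 = \QQ_p[z]/(z^p-1) = \QQ_pe\times\QQ_p(\zeta_p)$ and $e := (1+z+\cdots+z^{p-1})/p$.
We have $\partial_0z=0$, $\partial_0t=p$ and $\varphi(z)=1$.
Also $\Fil^iB_j = eB_j+t^iB_j$ for $0\leqslant i\leqslant j$, and $B_1^{\Delta} = \QQ_p\oplus\QQ_pe$.
Give $t$ and $d\log u_0$ weight $1$.
This grades $\overline{\Syn}[1/p]$ and $\cQ[1/p]$.

In weight $a\geqslant1$, the integration $t^{a-1}d\log u_0\mapsto t^a/(pa)$ gives a contracting homotopy.
In weight $0$, both columns of $\cQ[1/p]$ consist of the forms $e\otimes x$, with $x\in\DR(M)[1/p]$ of degree $\leqslant r$.
The map between them is $p^r$, because $\varphi(e)=1$.
So $1\otimes x'+e\otimes x\mapsto p^{-r}e\otimes x$, from the second column to the first, gives a contracting homotopy.

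The resulting homotopy of $\cQ[1/p]$ comes from an operator on $\overline{\Syn}^{\Delta}[1/p]$ whose components are linear maps between the finite-dimensional spaces $B_j$, $j\leqslant r+1$, tensored with the identity of $M$.
Its denominators are therefore bounded in terms of $p$ and $r$, and the same bound kills the cohomology of $\cQ$.
\end{proof}

\begin{cor}\label{cor:R}
Let Assumption \ref{assum} hold for some $m\geqslant1$.
The period map $\Syn(R,M,r)\to\RG(G_R,T(r))$ induces $p^{b+\nu}$-isomorphisms on $H^k$ for $k\leqslant r-s-1$, both $p$-adically and modulo $p^n$.
If $m\leqslant2$, then $b$ depends only on $p$ and $r$; the same holds for all $m$.
\end{cor}

\begin{proof}
Suppose first that $m=1$.
Let $G_R$ act diagonally on the divided power envelope $\Acris\langle Y\rangle$ of $A\otimes\Ainf$, through $\Delta$ on the first factor.
This extends the action of $G_S$, and all the maps defining $\alpha_r^{\FM}$ are equivariant.
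So on $H^k$ the period map of $R$ is the composite
\[
H^k(\Syn(R,M,r))\longrightarrow H^k(\Syn(S,M,r))^{\Delta}\xrightarrow{\alpha_r^{\FM}}H^k(G_S,T(r))^{\Delta} = H^k(G_R,T(r)).
\]
We conclude by Lemma \ref{lem:descent} and Theorem \ref{thm:fm}.

The statement does not involve $m$, so it remains to see that Assumption \ref{assum} does not depend on $m$.
By the proof of Lemma \ref{lem:ideals}, $P$ is the completion of $\sum_nA\pi^{\{n\}}$.
As $A$ is free over $R[[\pi]]$ with basis $1,u_0,\ldots,u_0^{p^m-1}$, the ring $\cO P$ is free with the same basis over a $\Gamma$-stable subring $\cO P'$ which does not depend on $m$.
Here $P'$ is the completion of $\sum_nR[[\pi]]\pi^{\{n\}}$, and $\cO P' := P'\langle Y_1,\ldots,Y_d\rangle$ contains $\jmath(R)$.
Put $L := \cO P'\otimes\mathbf{N}(T)$.
It suffices to show that $M\subset L$, since the inclusions in Assumption \ref{assum} (ii) then descend to $\cO P'$.

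Write an element of $M$ as $\sum_hu_0^hx_h$ with $x_h\in L$.
Invariance under $\gamma_0$, which fixes $Y_1,\ldots,Y_d$, gives $(1+\pi)^h\gamma_0(y) = y$ for every coefficient $y\in P'\otimes\mathbf{N}(T)$ of $x_h$.
The ring $P'$ embeds into $R[1/p][[\pi]]$, as the $\pi^{\{n\}}$ form a topological $R$-basis of it.
Each equation says that $u_0^hy$ is fixed by $\gamma_0$, hence so is $\varphi^i(u_0^hy)$.
The Frobenius sends the summand of index $h$ to that of index $ph \bmod p^m$, so $\varphi^m(M)\subset L$.
Since $\varphi^m(M)$ spans $M[1/p]$ over $R[1/p]$ (the Frobenius of $\ODcris(V)$ is bijective after linearisation, see \cite[\S8.3]{Bri08}), we get $x_h=0$ for $h\neq0$.
\end{proof}

\begin{rem}
The constant in \cite[Corollary 1.6]{Abh26} also contains a multiple of $\nu$.
It is a function of $p$, $r$ and $s$ for the lattices of \cite[Example 5.2]{Abh26}, which have $\nu\leqslant s$.
The same is then true of ours.
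\end{rem}

\subsection{A global result}

Let $\mathfrak{X}$ be a smooth $p$-adic formal scheme or a smooth scheme over $O_F$.
Let $\mathcal{M}$ be a locally free Fontaine--Laffaille module on $\mathfrak{X}$ of level $[0,s]$, with $s\leqslant p-2$ (see \cite[\S II]{Fal89}), and let $\mathbb{L}$ be the associated local system on the generic fibre.
For schemes we assume, as in \cite[\S8.3]{Abh26}, that $\mathfrak{X}$ is proper or is open in a proper semistable scheme to which $\mathcal{M}$ extends, so that $\mathbb{L}$ is defined.
Let $i$ and $j$ be the maps from the special and the generic fibre, and let $\mathcal{S}_n(\mathcal{M},r)$ be the syntomic complex modulo $p^n$ on the \'etale site of the special fibre.
The local period maps glue to a global one, by the construction of \cite[\S5]{Tsu96} and \cite[\S3.1]{Tsu99}.

\begin{cor}\label{cor:global}
For $0\leqslant k\leqslant r-s-1$, the period map
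\[
\mathcal{H}^k\big(\mathcal{S}_n(\mathcal{M},r)\big)\longrightarrow i^*\mathrm{R}^kj_*\mathbb{L}/p^n(r)'
\]
is a $p^b$-isomorphism, where $b$ depends only on $p$ and $r$.
\end{cor}

\begin{proof}
This reduction is the same as in \cite[\S5]{CN17} and \cite[\S8.3]{Abh26}.
It suffices to bound the kernel and cokernel uniformly over small connected affine \'etale $\mathfrak{X}$-schemes on which the graded pieces of $\mathcal{M}$ are free.
After replacing $\kappa$ by the field of constants, the completed ring $R$ of such a scheme is as in \S\ref{subsec:setup}.
Let $M$ and $T$ be the restrictions of $\mathcal{M}$ and $\mathbb{L}$.
By \cite[Theorem 5.4 and its proof]{Abh21}, $T$ has a free Wach module of height $\leqslant s$ and $\cO P\otimes M = \cO P\otimes\mathbf{N}(T)$.
So Assumption \ref{assum} holds with $\nu=0$.

The map to be studied is the period map of $R$, followed by the map from $H^k(G_R,T/p^n(r)')$ to the \'etale cohomology of the rigid space of $R[1/p]$.
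The latter is bijective by the $K(\pi,1)$ property \cite[Theorem 4.9]{Sch13}.
For schemes the $p$-adic henselisation appears in place of $R$.
This changes neither the fundamental group nor the \'etale cohomology of the generic fibre \cite{Elk73,Gab94}.
We conclude by Corollary \ref{cor:R}.
\end{proof}

\begin{thebibliography}{AMMN22}
\small

\bibitem[Abh21]{Abh21} Abhinandan, \emph{Crystalline representations and Wach modules in the relative case}, Ann. Inst. Fourier; arXiv:2103.17097.

\bibitem[Abh24]{Abh24} Abhinandan, \emph{Crystalline part of the Galois cohomology of crystalline representations}, arXiv:2405.17012.

\bibitem[Abh26]{Abh26} Abhinandan, \emph{Syntomic complex and $p$-adic nearby cycles}, Algebra Number Theory 20 (2026), no.~1; arXiv:2308.10736, whose numbering we follow.

\bibitem[And06]{And06} F. Andreatta, \emph{Generalized ring of norms and generalized $(\varphi,\Gamma)$-modules}, Ann. Sci. \'Ec. Norm. Sup. 39 (2006).

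\bibitem[AI08]{AI08} F. Andreatta and A. Iovita, \emph{Global applications of relative $(\varphi,\Gamma)$-modules I}, Ast\'erisque 319 (2008).

\bibitem[AMMN22]{AMMN22} B. Antieau, A. Mathew, M. Morrow and T. Nikolaus, \emph{On the Beilinson fiber square}, Duke Math. J. 171 (2022).

\bibitem[Ber03]{Ber03} L. Berger, \emph{Bloch and Kato's exponential map: three explicit formulas}, Doc. Math., Extra Volume Kato (2003).

\bibitem[BM23]{BM23} B. Bhatt and A. Mathew, \emph{Syntomic complexes and $p$-adic \'etale Tate twists}, Forum Math. Pi 11 (2023).

\bibitem[BMS18]{BMS18} B. Bhatt, M. Morrow and P. Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 128 (2018).

\bibitem[BMS19]{BMS19} B. Bhatt, M. Morrow and P. Scholze, \emph{Topological Hochschild homology and integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 129 (2019).

\bibitem[Bri08]{Bri08} O. Brinon, \emph{Repr\'esentations $p$-adiques cristallines et de de Rham dans le cas relatif}, M\'em. Soc. Math. Fr. 112 (2008).

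\bibitem[CN17]{CN17} P. Colmez and W. Nizio{\l}, \emph{Syntomic complexes and $p$-adic nearby cycles}, Invent. Math. 208 (2017).

\bibitem[Elk73]{Elk73} R. Elkik, \emph{Solutions d'\'equations \`a coefficients dans un anneau hens\'elien}, Ann. Sci. \'Ec. Norm. Sup. 6 (1973).

\bibitem[Fal89]{Fal89} G. Faltings, \emph{Crystalline cohomology and $p$-adic Galois-representations}, in Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989.

\bibitem[Fon94]{Fon94} J.-M. Fontaine, \emph{Le corps des p\'eriodes $p$-adiques}, Ast\'erisque 223 (1994).

\bibitem[FM87]{FM87} J.-M. Fontaine and W. Messing, \emph{$p$-adic periods and $p$-adic \'etale cohomology}, Contemp. Math. 67 (1987).

\bibitem[Gab94]{Gab94} O. Gabber, \emph{Affine analog of the proper base change theorem}, Israel J. Math. 87 (1994).

\bibitem[Hau25]{Hau25} M. Hauck, \emph{An arithmetic \'etale-crystalline comparison with coefficients in crystalline local systems}, arXiv:2505.03294.

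\bibitem[Her98]{Her98} L. Herr, \emph{Sur la cohomologie galoisienne des corps $p$-adiques}, Bull. Soc. Math. France 126 (1998).

\bibitem[Kat87]{Kat87} K. Kato, \emph{On $p$-adic vanishing cycles (application of ideas of Fontaine--Messing)}, Adv. Stud. Pure Math. 10 (1987).

\bibitem[Kur87]{Kur87} M. Kurihara, \emph{A note on $p$-adic \'etale cohomology}, Proc. Japan Acad. Ser. A 63 (1987).

\bibitem[MT20]{MT20} M. Morrow and T. Tsuji, \emph{Generalised representations as $q$-connections in integral $p$-adic Hodge theory}, arXiv:2010.04059.

\bibitem[Sch13]{Sch13} P. Scholze, \emph{$p$-adic Hodge theory for rigid-analytic varieties}, Forum Math. Pi 1 (2013).

\bibitem[Tsu96]{Tsu96} T. Tsuji, \emph{Syntomic complexes and $p$-adic vanishing cycles}, J. Reine Angew. Math. 472 (1996).

\bibitem[Tsu99]{Tsu99} T. Tsuji, \emph{$p$-adic \'etale cohomology and crystalline cohomology in the semi-stable reduction case}, Invent. Math. 137 (1999).

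\bibitem[Tsu20]{Tsu20} T. Tsuji, \emph{Crystalline $\ZZ_p$-representations and $A_{\mathrm{inf}}$-representations with Frobenius}, in $p$-adic Hodge theory, Simons Symposia, Springer, 2020.

\bibitem[Wac97]{Wac97} N. Wach, \emph{Repr\'esentations cristallines de torsion}, Compositio Math. 108 (1997).

\end{thebibliography}

\end{document}
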